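\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\0}{\varnothing}
\newcommand{\hG}{\widehat{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Oscillation stability of topological groups\\beyond the separable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Oscillation stability is the counterpart of the infinite Ramsey theorem for topological groups.
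  Kechris, Pestov and Todor\v cevi\'c asked whether a nontrivial group can have this property,
  and Hjorth showed that a Polish group cannot.
  In this paper we remove the assumption of separability: no nontrivial metrizable group is oscillation stable,
  and neither is any nontrivial group of character less than $\aleph_\omega$.
  We reach the same conclusion for every group with a nontrivial unitary representation, and for every group
  acting by isometries with a nontrivial orbit whose density is not a singular cardinal of countable cofinality.
  The proofs single out certain covering numbers of the group and use three kinds of colorings to
  obtain conflicting information about them. The question for arbitrary topological groups remains open.

  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020):} 22A05, 05D10, 03E02, 54H11
\end{abstract}

\section{Introduction}

Oscillation stability of topological groups is a Ramsey-type property introduced in 2005
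by Kechris, Pestov and Todor\v cevi\'c~\cite{KPT}.
A topological group $G$ is extremely amenable precisely when every bounded left uniformly continuous
function on $G$ is almost constant on some left translate of any given finite set. Oscillation stability
asks for the function to be almost constant on a copy of the whole group, that is, on a set $eG$
where $e$ belongs to the left completion of~$G$. Thus the two notions are related as the finite
Ramsey theorem is to the infinite one. The version for homogeneous spaces covers both the distortion of
the Hilbert sphere~\cite{OS} and the approximate indivisibility of the Urysohn sphere~\cite{NVTS}
(see \cite{Pestov} for an exposition).

The paper \cite{KPT} asks whether there exists a nontrivial oscillation stable group, and
rules out the groups with small open subgroups. Hjorth~\cite{Hjorth} ruled out all
groups of isometries of complete separable metric spaces, and with them all Polish groups. His proof
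was later simplified by Melleray~\cite{Melleray}. The general question was recalled as open
by Zucker~\cite[Section~8]{Zucker}, and we know of no further progress on it.

In this paper we answer the question for all metrizable groups and, more generally, for all groups of character less
than $\aleph_\omega$: only the trivial one is oscillation stable (Theorem~\ref{thm.character}).
We also prove two results which do not restrict the character. A group is not oscillation stable if it
acts continuously by isometries with a nontrivial orbit whose density is countable or has uncountable
cofinality (Theorem~\ref{thm.orbit}; the countable case is due to Hjorth), or if it has a nontrivial unitary
representation of any dimension (Theorem~\ref{thm.unitary}).
All the proofs are in ZFC and none of them relies on Hjorth's theorem.
We do not settle the question for arbitrary topological groups. Corollary~\ref{cor.final} lists
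the properties that an example would need to have.

Let us indicate where the difficulty lies. In a separable metric space countably many balls suffice
at every scale, so all approximate positions of a copy can be listed and treated one at a time.
In a nonseparable space the number of balls may jump to a larger cardinal each time the radius is halved.
There are then more positions to be treated than there is room to treat them, and the recursion breaks down.
A similar obstacle appears in Pachl's work on ambitable groups~\cite{Pachl,Pachl2}, where covering numbers
of invariant pseudometrics, the cardinal $\aleph_\omega$ and countable cofinality play a comparable role.
Our proof of Theorem~\ref{thm.character} makes use of the jumps. We show that in an oscillation stable group
they occur at cardinals whose cofinality is bounded by the character, while suitably chosen jumps must have
distinct cofinalities.

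Our colorings descend from earlier ones. The choice of a point of least rank in Lemma~\ref{lem.rank} is
a metric version of the usual well-ordering argument against infinite partition properties (cf.~\cite{KPT}).
The recursion in Proposition~\ref{prop.growth} is modeled on Case~II of the proof in~\cite{Hjorth,Melleray}
(we follow the numbering of the cases in~\cite{Melleray}), and the way two indices are compared
in Proposition~\ref{prop.two} comes from Case~III of that proof and ultimately from Sierpi\'nski~\cite{Sierpinski}.

In Section~\ref{sec.prelim} we recall the definitions and introduce critical cardinals,
which are the covering numbers that survive a small enlargement of the covering sets.

In Section~\ref{sec.equi} we prove that equicontinuous subsets of an oscillation stable group are
small with respect to every critical cardinal. This yields the bound on cofinalities.

In Section~\ref{sec.words} we cover the group by products of translated balls and show that
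the number of products required keeps growing as the balls shrink.

In Section~\ref{sec.character} we play two critical cardinals against each other and prove the theorem on groups of
small character. We close the paper with isometric actions and unitary representations in Section~\ref{sec.actions}.

\section{Preliminaries}
\label{sec.prelim}

Topological groups are assumed to be Hausdorff. The identity is denoted by~$1$, and a \emph{neighborhood} is
always a neighborhood of~$1$. The \emph{character} $\chi(G)$ is the least infinite cardinal $\lambda$ such
that $G$ has a base of at most $\lambda$ neighborhoods. Thus $G$ is metrizable if and only if $\chi(G) = \aleph_0$.

A \emph{seminorm} on $G$ is a continuous function $p : G \to [0, \infty)$ satisfying $p(1) = 0$, $p(x^{-1}) = p(x)$ and
$p(xy) \le p(x) + p(y)$. We put
$$
  d_p(x, y) = p(x^{-1}y) \text{\quad and\quad} B_p(t) = \{x \in G : p(x) < t\}.
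$$
Every neighborhood contains $B_p(1)$ for some seminorm $p$ (see \cite[Section~3.3]{AT}).

Let $\hG$ be the completion of $G$ in the left uniformity. It is a monoid with jointly continuous multiplication
in which $G$ is dense (see \cite[Chapter~10]{RD}). Each $d_p$ extends to a continuous pseudometric on $\hG$, and
$d_p(ez, ez') = d_p(z, z')$ for all $e, z, z' \in \hG$. Closures are taken in~$\hG$.
When only one seminorm is in play we write $d$ and $B(t)$, and for $S, U \subseteq G$ we let
$$
  S^t = \{z \in \hG : d(z, S) < t\} \text{\quad and\quad} U[t] = B(t)\,U\,B(t).
$$
Here $d(z, \0) = \infty$. The set $S^t$ is open and $S^t \cap G = S\,B(t)$.

The group $G$ is \emph{oscillation stable}~\cite{KPT} if for every bounded left uniformly continuous
$f : G \to \RR$ and every $\epsilon > 0$ there is an $e \in \hG$ such that the continuous extension of $f$ has
oscillation less than $\epsilon$ on the right ideal~$e\hG$.

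A \emph{copy} is a set of the form $eG$ where $e \in \hG$. A subset of $\hG$ is \emph{unavoidable} if it meets every copy.
Two sets $P, Q \subseteq \hG$ are \emph{separated} if $d_p(P, Q) > 0$ for some seminorm~$p$.

\begin{LEM}\label{lem.avoid}
  Let $G$ be oscillation stable. For $1 \le j \le k$ let $P_j, Q_j \subseteq \hG$ be separated, with
  $P_j$ unavoidable. Then some copy is disjoint from $Q_1 \cup \ldots \cup Q_k$.
  In particular, two unavoidable sets are never separated.
\end{LEM}
\begin{proof}
  Choose seminorms $p_j$ and $0 < \epsilon < 1$ with $d_{p_j}(P_j, Q_j) > \epsilon$ for all $j$, and let
  $f_j(z) = \min\{1, d_{p_j}(z, P_j)\}$. Put $e_0 = 1$. Given $e_{j-1}$, the function $x \mapsto f_j(e_{j-1}x)$
  is bounded and left uniformly continuous, so there is an $e_j \in e_{j-1}\hG$ such that $f_j$ has oscillation less
  than $\epsilon$ on $e_j\hG$. Now each $f_j$ has oscillation less than $\epsilon$ on $e_kG$ and vanishes at some point
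  of this copy. Hence $e_kG \cap Q_j = \0$.
\end{proof}

Let $1 \in U \subseteq G$. A set $C \subseteq G$ is \emph{$U$-small} if $C^{-1}C \subseteq U$.
For $S \subseteq G$ let $n(S, U)$ be the least number of $U$-small sets that cover $S$, and let $n(U) = n(G, U)$.
Left translates of $U$-small sets are $U$-small, so
\begin{equation}\label{eq.translate}
  n(AS, U) \le |A| \cdot n(S, U) \text{\quad for all } A, S \subseteq G.
\end{equation}
By picking a point from each member of a cover we also see that $G = AU$ for some $A$ with $|A| \le n(U)$.

\begin{LEM}\label{lem.transfer}
  Fix a seminorm on $G$, and let $e \in \hG$, $t > 0$ and $S, D \subseteq G$.

  $(a)$ If $e \in S^t$ then $ex \in \overline{S\,B(t)\,x}$ for every $x \in G$.

  $(b)$ If $eD \subseteq S^t$ then $n(D, U[t]) \le n(S, U)$ whenever $1 \in U \subseteq G$.
\end{LEM}
\begin{proof}
  $(a)$ Since $S^t$ is open, $e$ lies in the closure of $S^t \cap G = S\,B(t)$. Now multiply by~$x$.

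  $(b)$ It suffices to show that $\{x \in G : ex \in C^t\}$ is $U[t]$-small whenever $C$ is $U$-small.
  Assume that $ex, ey \in C^t$. For $g \in G$ close enough to $e$ we have $gx, gy \in C^t \cap G = C\,B(t)$,
  whence $x^{-1}y = (gx)^{-1}(gy) \in U[t]$.
\end{proof}

\begin{LEM}\label{lem.basic}
  Let $G$ be oscillation stable.

  $(a)$ Every continuous homomorphic image of $G$ is oscillation stable.

  $(b)$ If $G$ is nontrivial then $n(V)$ is infinite for some neighborhood~$V$.
\end{LEM}
\begin{proof}
  $(a)$ A continuous surjective homomorphism $\pi : G \to H$ extends to a continuous homomorphism
  $\pi : \hG \to \widehat H$. If $f$ is bounded and left uniformly continuous on $H$ then so is $f \circ \pi$ on~$G$.
  The claim follows because $\pi(e\hG)$ is dense in $\pi(e)\widehat H$.

  $(b)$ Otherwise $G$ is precompact, so $\hG$ is a compact group and $e\hG = \hG$ for all~$e$.
  Then every bounded seminorm on $G$ is constant, and $G$ is trivial.
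\end{proof}

A \emph{plateau} for an infinite cardinal $\kappa$ is a triple $(U, p, \theta)$ where $1 \in U \subseteq G$,
$p$ is a seminorm, $\theta > 0$ and
$$
  n(U) = n(B_p(\theta)\,U\,B_p(\theta)) = \kappa.
$$
An infinite cardinal is \emph{critical} (for $G$) if it has a plateau. Note that in that case
\begin{equation}\label{eq.critical}
  \kappa \le n(B_p(\theta)).
\end{equation}
A \emph{filtration} for the plateau is an increasing sequence $(X_i)_{i < \cf\kappa}$ of nonempty sets
with union $G$ such that $n(X_i, U) < \kappa$ for all~$i$. To obtain one, enumerate a cover of $G$ by $U$-small sets
in order type $\kappa$ and take the unions of a cofinal sequence of proper initial segments.
Since $G$ is dense in $\hG$, for all $e \in \hG$ and $t > 0$ we have $e \in X_i^t$ as soon as $i$ is large enough.

\begin{LEM}\label{lem.plateau}
  If $n(B_p(r))$ is infinite then some cardinal $\kappa \ge n(B_p(r))$ has a plateau of the form $(B_p(a), p, \theta)$.
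\end{LEM}
\begin{proof}
  Choose $a \in (0, r)$ for which $\kappa = n(B(a))$ is least, and let $\theta = (r - a)/3$.
  Then $B(a) \subseteq B(a)[\theta] \subseteq B(a + 2\theta)$ and $a + 2\theta < r$, so $n(B(a)[\theta]) = \kappa$.
\end{proof}

\section{Critical cardinals and equicontinuous sets}
\label{sec.equi}

Fix a seminorm on $G$. We say that $E \subseteq G$ is \emph{$t$-equicontinuous} if there is a neighborhood $W$ such that
$hWh^{-1} \subseteq B(t)$ for all $h \in E$. Every singleton is $t$-equicontinuous for all $t > 0$.

\begin{LEM}\label{lem.rank}
  Let $G$ be oscillation stable and let $(X_i)_{i < c}$ be an increasing sequence of sets with union $G$,
  indexed by an ordinal~$c$. Let $t, m_1, \ldots, m_k > 0$ and let $E_1, \ldots, E_k \subseteq G$ be $t$-equicontinuous.
  Then there is an $e \in \hG$ such that for all $1 \le j \le k$, $i < c$, $x \in G$ and $h \in E_j$:
  $$
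    d(ex, X_i) < m_j \quad\Rightarrow\quad d(exh, X_i) \le m_j + 2t.
  $$
\end{LEM}
\begin{proof}
  For $z \in \hG$ let $\rk_j(z)$ be the least $i$ with $d(z, X_i) < m_j + t$. Put
  \begin{align*}
    P_j = \{z \in \hG : {} & \rk_j(z) \le \rk_j(zg) \text{ for all } g \in G\},\\
    Q_j = \{z \in \hG : {} & d(zh^{-1}, X_i) < m_j \text{ and } d(z, X_i) > m_j + 2t\\
                           & \text{for some } h \in E_j \text{ and } i < c\}.
  \end{align*}
  A copy is closed under right multiplication by elements of $G$, so its points of least rank belong to $P_j$.
  Thus $P_j$ is unavoidable.

  Let us show that $P_j$ and $Q_j$ are separated. Let $W$ witness that $E_j$ is $t$-equicontinuous, and choose a seminorm
  $q$ with $B_q(1) \subseteq W \cap B(t)$. If $d_q(z, z') < 1$ then
  $$
    d(z, z') \le t \text{\quad and\quad} d(zh^{-1}, z'h^{-1}) \le t \text{ for all } h \in E_j.
  $$
  For $z, z' \in G$ this holds by the choice of $q$, and it extends to $\hG$ by continuity.
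  If, in addition, $h$ and $i$ witness that $z \in Q_j$, then
  $$
    d(z'h^{-1}, X_i) < m_j + t < d(z', X_i).
  $$
  The sequence is increasing, so $\rk_j(z'h^{-1}) \le i < \rk_j(z')$ and $z' \notin P_j$. Therefore, $d_q(P_j, Q_j) \ge 1$.

  By Lemma~\ref{lem.avoid} some copy $eG$ is disjoint from all the $Q_j$'s. The required implication follows from $exh \notin Q_j$.
\end{proof}

For $r > 0$, an \emph{$r$-word} (with respect to the fixed seminorm) is a set of the form
$$
  a_0\,B(u_1)\,a_1\,B(u_2) \cdots a_{k-1}\,B(u_k)\,a_k,
$$
where $k \ge 0$, $a_0, \ldots, a_k \in G$, and $u_1, \ldots, u_k$ are positive reals whose sum is at most~$r$.
The inverse and all left and right translates of an $r$-word are $r$-words. The product of an $r$-word and an $s$-word is
an $(r + s)$-word.

\begin{PROP}\label{prop.small}
  Let $G$ be oscillation stable and let $(U, p, \theta)$ be a plateau for~$\kappa$.

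  $(a)$ If $r < \theta$ and $D$ is an $r$-word with respect to $p$ then $n(D, U[\theta]) < \kappa$.

  $(b)$ $\cf\kappa \le \chi(G)$.
\end{PROP}
\begin{proof}
  Fix a filtration $(X_i)_{i < \cf\kappa}$ for the plateau.

  $(a)$ By \eqref{eq.translate} we may assume that $D = B(u_1)\,a_1 \cdots B(u_k)\,a_k$, the case $k = 0$ being trivial.
  Choose $t > 0$ with $r + (3k + 1)t \le \theta$, and let
  $$
    s_0 = t, \qquad m_j = s_{j-1} + u_j, \qquad s_j = m_j + 3t \qquad (1 \le j \le k).
  $$
  Then $s_k \le \theta$. Let $e$ be given by Lemma~\ref{lem.rank} for these numbers and $E_j = \{a_j\}$, and fix an $i$ with
  $d(e, X_i) < s_0$. If $d(ex, X_i) < s_{j-1}$ and $v \in B(u_j)$ then $d(exv, X_i) < m_j$, so
  $$
    d(exva_j, X_i) \le m_j + 2t < s_j.
  $$
  Starting from $x = 1$ we obtain $eD \subseteq X_i^\theta$ after $k$ steps.
  Lemma~\ref{lem.transfer}~$(b)$ now yields $n(D, U[\theta]) \le n(X_i, U) < \kappa$.

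  $(b)$ Let $t = \theta/4$ and let $\calW$ be a base of at most $\chi(G)$ neighborhoods. The sets
  $$
    E_W = \{h \in G : hWh^{-1} \subseteq B(t)\}, \qquad W \in \calW,
  $$
  are $t$-equicontinuous and cover~$G$. Fix a $W$ and apply Lemma~\ref{lem.rank} with $k = 1$, $m_1 = t$ and $E_1 = E_W$.
  For the resulting $e$ choose an $i$ with $d(e, X_i) < t$. Then $d(eh, X_i) \le 3t < \theta$ for all $h \in E_W$, so
  $n(E_W, U[\theta]) < \kappa$ by Lemma~\ref{lem.transfer}~$(b)$. On the other hand,
  $$
    \kappa = n(U[\theta]) \le \sum_{W \in \calW} n(E_W, U[\theta]).
  $$
  Hence $\cf\kappa \le |\calW| \le \chi(G)$.
\end{proof}

\section{Covering a group by words}
\label{sec.words}

For a seminorm $p$ and $r > 0$ let $M_p(r)$ be the least number of $r$-words with respect to $p$ that cover~$G$.
This number can only grow when $r$ decreases. Since left translates of $B_p(r)$ are $r$-words,
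\begin{equation}\label{eq.Mn}
  M_p(r) \le n(B_p(r)).
\end{equation}
The aim of this section is to bound $M_p(r)$ from below. We do so in two steps, both based on the following
coloring by parity.

\begin{LEM}\label{lem.parity}
  Fix a seminorm on $G$ and a $t > 0$. Let $c$ be an infinite cardinal and $(Y_i)_{i < c}$ an increasing sequence of subsets of~$G$.
  Assume that each copy meets
  $$
    R_i = \{z \in \overline{Y_{i+1}} : d(z, Y_i) \ge t\}
  $$
  for all sufficiently large $i < c$. Then $G$ is not oscillation stable.
\end{LEM}
\begin{proof}
  If $i < j$ then $R_i \subseteq \overline{Y_j}$, so $d(R_i, R_j) \ge t$. Hence, the union of the $R_i$'s over even ordinals and the union
  over odd ordinals are separated. Both are unavoidable, and Lemma~\ref{lem.avoid} applies.
\end{proof}

\begin{PROP}\label{prop.growth}
  Let $G$ be oscillation stable. If $M_p(5r)$ is infinite then $M_p(r) > M_p(5r)$.
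\end{PROP}
\begin{proof}
  Suppose that $M_p(r) = M_p(5r) = \kappa$, and let $C_\alpha$, $\alpha < \kappa$, be $r$-words that cover~$G$.
  We choose $h_i \in G$, $i < \kappa$, by recursion. Given $h_j$ for $j < i$, put
  $$
    Y_i = \bigcup_{j < i} \; \bigcup_{\alpha \le j} C_\alpha\,B(r)\,h_j.
  $$
  The set $\bigcup_{\beta \le i} B(r)\,C_\beta^{-1}\,Y_i\,B(r)$ is a union of fewer than $\kappa$ many $5r$-words,
  so we can take $h_i$ outside of it. This means that
  \begin{equation}\label{eq.far}
    C_\beta\,B(r)\,h_i \cap Y_i\,B(r) = \0 \text{\quad for all } \beta \le i.
  \end{equation}

  Take any $e \in \hG$ and a $\beta$ with $e \in C_\beta^r$. For $i \ge \beta$, Lemma~\ref{lem.transfer}~$(a)$ gives
  $eh_i \in \overline{C_\beta\,B(r)\,h_i} \subseteq \overline{Y_{i+1}}$, and then $d(eh_i, Y_i) \ge r$ by~\eqref{eq.far}.
  This contradicts Lemma~\ref{lem.parity}.
\end{proof}

If $(U, p, \theta)$ is a plateau for $\kappa$ then Proposition~\ref{prop.small}~$(a)$ shows at once
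that $M_p(r) \ge \cf\kappa$ for $r < \theta$. Singular cardinals require an additional argument.

\begin{PROP}\label{prop.lower}
  Let $G$ be oscillation stable and let $\kappa$ be critical. Assume that the set
  $$
    \Gamma_\kappa = \{\cf\mu : \mu \ge \kappa \text{ and } \mu \text{ is critical}\}
  $$
  has a largest element. Then $M_p(r) > \kappa$ for some seminorm $p$ and some $r > 0$.
\end{PROP}
\begin{proof}
  Let $c = \max\Gamma_\kappa$, let $\kappa_0 \ge \kappa$ be a critical cardinal of cofinality $c$, and let $(U_*, p, \theta)$ be a plateau
  for~$\kappa_0$. We work with the seminorm $p$ throughout. By Proposition~\ref{prop.growth} it suffices to find a $t > 0$ with
  $M_p(t) \ge \kappa$.

  Call $U \subseteq G$ \emph{$r$-admissible} if $1 \in U$ and $U$ is covered by fewer than $c$ many $r$-words. Put
  $$
    N(r) = \min\{n(U) : U \text{ is $r$-admissible}\}.
  $$
  Let us show that $N(r) \ge \kappa_0$ for $r < \theta$. If $U$ is $r$-admissible then
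  $n(U, U_*[\theta]) < \kappa_0$ by Proposition~\ref{prop.small}~$(a)$, because $c = \cf\kappa_0$.
  As $G$ is covered by $n(U)$ left translates of $U$, \eqref{eq.translate} gives
  $$
    \kappa_0 = n(U_*[\theta]) \le n(U) \cdot n(U, U_*[\theta]),
  $$
  whence $n(U) \ge \kappa_0$.

  Choose $a \in (0, \theta)$ for which $\mu = N(a)$ is least, an $a$-admissible $U$ with $n(U) = \mu$, and a $t > 0$ with
  $a + 6t < \theta$. Then $\mu \ge \kappa_0$ and
  \begin{equation}\label{eq.adm}
    n(U') \ge \mu \text{\quad for every $(a + 6t)$-admissible set } U'.
  \end{equation}
  In particular, $(U, p, t)$ is a plateau for $\mu$, so $\cf\mu \le c$ by the choice of~$c$.
  Let $(X_i)_{i < \cf\mu}$ be a filtration for this plateau.

  We claim that $M_p(t) \ge \mu$. Suppose, on the contrary, that $G$ is covered by a family $\mathcal D$ of fewer than $\mu$ many $t$-words.
  We choose $D_i \in \mathcal D$, $i < \cf\mu$, by recursion. Given $D_j$ for $j < i$, put
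  $$
    Y_i = \bigcup_{j < i} X_j\,B(t)\,D_j \text{\quad and\quad} U_i = \{1\} \cup \bigcup_{j < i} D_j^{-1}\,U[t]\,D_j.
  $$
  If $C$ is $U$-small and $j < i$ then $C\,B(t)\,D_j$ is $U_i$-small. Since $i < \cf\mu$,
  $$
    n(Y_i, U_i) \le \sum_{j < i} n(X_j, U) < \mu.
  $$
  Since $i < c$, the set $U_i[t]$ is $(a + 6t)$-admissible, so by~\eqref{eq.adm}
  $$
    \sum_{D \in \mathcal D} n(D, U_i[t]) \ge n(U_i[t]) \ge \mu > |\mathcal D| \cdot n(Y_i, U_i).
  $$
  Therefore, we can choose $D_i \in \mathcal D$ so that
  \begin{equation}\label{eq.witness}
    n(D_i, U_i[t]) > n(Y_i, U_i).
  \end{equation}

  Now take any $e \in \hG$ and let $i$ be large enough that $e \in X_i^t$. By \eqref{eq.witness} and
  Lemma~\ref{lem.transfer}~$(b)$ there is an $x \in D_i$ with $d(ex, Y_i) \ge t$, while Lemma~\ref{lem.transfer}~$(a)$ gives
  $ex \in \overline{X_i\,B(t)\,x} \subseteq \overline{Y_{i+1}}$. This contradicts Lemma~\ref{lem.parity}.
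  Hence $M_p(t) \ge \mu \ge \kappa$.
\end{proof}

\begin{COR}\label{cor.nomax}
  Let $G$ be a nontrivial oscillation stable group. Then there is no largest cardinal of the form $n(V)$ where $V$ is a neighborhood.
\end{COR}
\begin{proof}
  Suppose that $\kappa$ is the largest one. It is infinite by Lemma~\ref{lem.basic}~$(b)$. By Lemma~\ref{lem.plateau} there is a critical
  cardinal which is at least $\kappa$, and by~\eqref{eq.critical} none exceeds~$\kappa$. So $\kappa$ is critical and
  $\Gamma_\kappa = \{\cf\kappa\}$. Proposition~\ref{prop.lower} and~\eqref{eq.Mn} now produce a ball with $n(B_p(r)) > \kappa$, a contradiction.
\end{proof}

\section{Groups of small character}
\label{sec.character}

We can now state our main result.

\begin{THM}\label{thm.character}
  A nontrivial topological group of character less than $\aleph_\omega$ is not oscillation stable.
\end{THM}

The proof compares two filtrations, a coarse one and a fine one. Right multiplication by a small ball
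hardly changes the distance to members of the first, while right multiplication by a certain subgroup $A$ does not
change the distance to members of the second. We begin by constructing the fine plateau.
A seminorm $q$ is \emph{$A$-invariant} if $q(axa^{-1}) = q(x)$ for all $a \in A$ and $x \in G$.

\begin{LEM}\label{lem.invariant}
  Let $\lambda$ be an infinite cardinal and $A$ a subgroup of $G$ with $|A| \le \lambda$. Assume that $M_p(r) > \lambda$
  for some $p$ and~$r$. Then some cardinal $\kappa' > \lambda$ has a plateau $(B_q(b), q, \theta')$ where $q$ is $A$-invariant.
\end{LEM}
\begin{proof}
  Let
  $$
    q(x) = \inf\Big\{\sum_{j=1}^k p(v_j) : x = a_1v_1a_1^{-1} \cdots a_kv_ka_k^{-1},\; a_j \in A,\; v_j \in G\Big\}.
  $$
  This function is symmetric, subadditive and invariant under conjugation by $A$, and $q \le p$. So it is an $A$-invariant seminorm.
  The ball $B_q(r)$ is covered by the sets
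  $$
    a_1B_p(u_1)a_1^{-1} \cdots a_kB_p(u_k)a_k^{-1}
  $$
  where $a_j \in A$ and the $u_j$'s are positive rationals with sum at most~$r$. These are $r$-words with respect to $p$, and
  there are at most $\lambda$ of them. Therefore, $M_p(r) \le \lambda \cdot n(B_q(r))$, whence $n(B_q(r)) > \lambda$.
  It remains to apply Lemma~\ref{lem.plateau}.
\end{proof}

\begin{PROP}\label{prop.two}
  Let $G$ be oscillation stable, let $(U, p, \theta)$ be a plateau for $\kappa$ and let $A$ be a subgroup of $G$ such that
  $G = A\,B_p(\theta/4)$. Assume that $\kappa' > |A|$ has a plateau $(B_q(b), q, \theta')$ where $q$ is $A$-invariant.
  Then $\cf\kappa \ne \cf\kappa'$.
\end{PROP}
\begin{proof}
  Suppose that $\cf\kappa = \cf\kappa' = c$. Put $t = \theta/4$ and $U' = B_q(b)$, and let $(X_i)_{i < c}$ and $(X'_i)_{i < c}$ be filtrations
  for the two plateaus. Right multiplication by elements of $A$ preserves $d_q$ and takes $U'$-small sets to $U'$-small sets.
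  Hence $n(X'_iA, U') \le |A| \cdot n(X'_i, U') < \kappa'$, and we may assume that $X'_iA = X'_i$. Then
  \begin{equation}\label{eq.Ainv}
    d_q(za, X'_i) = d_q(z, X'_i) \text{\quad for all } z \in \hG,\; a \in A,\; i < c.
  \end{equation}
  Consider the sets
  \begin{align*}
    P &= \{z \in \hG : d_p(z, X_i) < 2t \text{ and } d_q(z, X'_i) \ge \theta' \text{ for some } i < c\},\\
    Q &= \{z \in \hG : d_p(z, X_j) \ge 3t \text{ and } d_q(z, X'_j) < \theta'/2 \text{ for some } j < c\}.
  \end{align*}

  Let us show that $P$ and $Q$ are separated. Let $i$ witness that $z \in P$ and let $j$ witness that $z' \in Q$.
  If $i \le j$ then $d_p(z, X_j) < 2t$, so $d_p(z, z') > t$. If $j \le i$ then $d_q(z', X'_i) < \theta'/2$, so $d_q(z, z') > \theta'/2$.
  Thus $d_{p+q}(P, Q) \ge \min\{t, \theta'/2\}$.

  Next, let us show that both sets are unavoidable. Take any $e \in \hG$ and fix an $i$ such that
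  $$
    d_p(e, X_i) < t \text{\quad and\quad} d_q(e, X'_i) < \theta'/2.
  $$
  From $G = A\,B_p(t)$, $|A| < \kappa'$ and~\eqref{eq.translate} we get
  $$
    n\big(B_p(t),\, B_q(\theta')\,U'\,B_q(\theta')\big) \ge \kappa' > n(X'_i, U').
  $$
  By Lemma~\ref{lem.transfer}~$(b)$, applied to $q$, there is a $v \in B_p(t)$ with $d_q(ev, X'_i) \ge \theta'$.
  As $d_p(ev, X_i) < 2t$, it follows that $ev \in P$.

  Similarly, $n(B_p(\theta)\,U\,B_p(\theta)) = \kappa > n(X_i, U)$, so by the same lemma applied to $p$ there is a $g \in G$
  with $d_p(eg, X_i) \ge \theta = 4t$. Write $g = aw$ where $a \in A$ and $w \in B_p(t)$. Then $d_p(ea, X_i) \ge 3t$, while
  $d_q(ea, X'_i) < \theta'/2$ by~\eqref{eq.Ainv}. Hence $ea \in Q$.

  We have found two separated unavoidable sets, contrary to Lemma~\ref{lem.avoid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.character}]
  Suppose that $G$ is nontrivial and oscillation stable, and that $\chi(G) = \aleph_m$ where $m < \omega$. By
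  Proposition~\ref{prop.small}~$(b)$ the cofinality of every critical cardinal lies in the finite set $\{\aleph_0, \ldots, \aleph_m\}$.
  In particular, Proposition~\ref{prop.lower} applies to every critical cardinal. We reach a contradiction by constructing critical cardinals
  $\kappa_0, \kappa_1, \ldots$ with pairwise distinct cofinalities.

  A critical cardinal $\kappa_0$ exists by Lemmas~\ref{lem.basic}~$(b)$ and~\ref{lem.plateau}. Assume that $\kappa_0, \ldots, \kappa_k$ have been
  constructed and let $(U_l, p_l, \theta_l)$ be a plateau for~$\kappa_l$. Put
  $$
    V = \bigcap_{l \le k} B_{p_l}(\theta_l/4) \text{\quad and\quad} \lambda = n(V).
  $$
  By~\eqref{eq.critical} the cardinal $\lambda$ is infinite, so there is a subgroup $A$ with $|A| \le \lambda$ and $G = AV$.
  Lemma~\ref{lem.plateau}, applied to a ball contained in $V$, yields a critical cardinal which is at least~$\lambda$. Hence, by
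  Proposition~\ref{prop.lower}, $M_p(r) > \lambda$ for some $p$ and~$r$. Let $\kappa_{k+1} > \lambda$ be the critical cardinal
  provided by Lemma~\ref{lem.invariant}. For each $l \le k$ we have $G = A\,B_{p_l}(\theta_l/4)$, so
  $\cf\kappa_{k+1} \ne \cf\kappa_l$ by Proposition~\ref{prop.two}.
\end{proof}

\begin{COR}
  No nontrivial metrizable group is oscillation stable.
\end{COR}

\section{Isometric actions and unitary representations}
\label{sec.actions}

In this section the character of the group is arbitrary. An orbit is \emph{nontrivial} if it has more than one point.

\begin{LEM}\label{lem.orbit}
  Let $G$ act continuously by isometries on a metric space, and let $O$ be a nontrivial orbit of density~$\nu$.
  Assume that either $\nu \le \aleph_0$, or there is an $r > 0$ such that $O$ cannot be covered by fewer than $\nu$ sets of
  diameter at most~$r$. Then $G$ is not oscillation stable.
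\end{LEM}
\begin{proof}
  Suppose that it is. Let $\delta$ be the metric of $O$ and let $H$ be the image of $G$ in the isometry group of $O$ with
  the topology of pointwise convergence. Then $H$ is nontrivial, and it is oscillation stable by Lemma~\ref{lem.basic}~$(a)$.
  The sets
  $$
    V_{F,s} = \{h \in H : \delta(hx, x) < s \text{ for all } x \in F\},
  $$
  where $F \subseteq O$ is finite and $s > 0$, form a base of neighborhoods in~$H$.

  Partition $O$ into at most $\nu$ sets of diameter less than $s$, and classify the elements $h \in H$ according to the parts that contain
  the points $hx$, $x \in F$. Each class is $V_{F,s}$-small. Therefore, $n(V) \le \max\{\nu, \aleph_0\}$ for every neighborhood $V$ in~$H$.
  If $\nu \le \aleph_0$ this bound is attained by Lemma~\ref{lem.basic}~$(b)$. Otherwise it is attained by $V = V_{\{x\},r}$ for any $x \in O$,
  because $Cx$ has diameter at most $r$ whenever $C$ is $V$-small. In both cases we contradict Corollary~\ref{cor.nomax}.
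\end{proof}

\begin{THM}\label{thm.orbit}
  Let $G$ act continuously by isometries on a metric space. If there is a nontrivial orbit whose density is countable or has
  uncountable cofinality, then $G$ is not oscillation stable.
\end{THM}
\begin{proof}
  Let $O$ be such an orbit and $\nu$ its density. Assume that $\cf\nu > \aleph_0$. If for every $k \ge 1$ the orbit were covered by
  $\nu_k < \nu$ sets of diameter at most $1/k$, its density would be at most $\sum_k \nu_k < \nu$.
  So Lemma~\ref{lem.orbit} applies in this case, as it does when $\nu \le \aleph_0$.
\end{proof}

In a Hilbert space the restriction on the density can be dropped, because we are free to pass to a better orbit.

\begin{LEM}\label{lem.hilbert}
  Let a group $G$ act by unitary operators on a Hilbert space $\calH$, and let $\lambda$ be an infinite cardinal.
  If the orbit of a unit vector can be covered by $\lambda$ sets of diameter at most $1/2$, then the orbit of some nonzero vector
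  has density at most~$\lambda$.
\end{LEM}
\begin{proof}
  Let $\calL$ be the family of closed subspaces of $\calH$ of Hilbert dimension at most~$\lambda$.
  Any $\lambda$ members of $\calL$ are contained in a single one. In particular, the infimum in
  $$
    \rho(\xi) = \inf_{L \in \calL} \; \sup_{g \in G} \; \dist(g\xi, L)
  $$
  is attained. The function $\rho$ is $G$-invariant and $1$-Lipschitz. Let us show that for all $\xi \in \calH$ and $\epsilon > 0$ there is an $\eta \in \calH$ with
  \begin{equation}\label{eq.step}
    \|\xi - \eta\| \le \rho(\xi) \text{\quad and\quad} \rho(\eta) \le 3\epsilon.
  \end{equation}

  Let $L$ attain $\rho(\xi)$. For each $K \in \calL$ containing $L$ choose a point $\xi_K$ in the orbit of $\xi$ with
  $\dist(\xi_K, K)^2 > \rho(\xi)^2 - \epsilon^2$, and put $\eta_K = P_L\xi_K$, where $P_L$ is the orthogonal projection onto~$L$.
  Let $h \in G$ be such that $hL \subseteq K$. Since $\dist(\xi_K, hL) \le \rho(\xi)$, we have
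  $$
    \|P_K\xi_K - P_{hL}\xi_K\|^2 = \dist(\xi_K, hL)^2 - \dist(\xi_K, K)^2 < \epsilon^2.
  $$
  This also holds for $h = 1$, so
  \begin{equation}\label{eq.near}
    \dist(\eta_K, hL) < 2\epsilon \text{\quad whenever } L \cup hL \subseteq K.
  \end{equation}
  Cover $L$ by at most $\lambda$ sets of diameter at most~$\epsilon$. For one of them, call it $C$, the family
  $\{K : \eta_K \in C\}$ is cofinal in~$\calL$. Indeed, otherwise for each $C$ there would be a $K_C \in \calL$ with $\eta_K \notin C$ for all
  $K \supseteq K_C \cup L$, and a $K \in \calL$ containing $L$ and all the $K_C$'s would give $\eta_K \notin L$.
  Fix a $K_0$ with $\eta_{K_0} \in C$. For every $h \in G$ there is a $K \supseteq L \cup hL$ with $\eta_K \in C$, so
  $\dist(\eta_{K_0}, hL) < 3\epsilon$ by~\eqref{eq.near}. Thus $\rho(\eta_{K_0}) \le 3\epsilon$.
  If $\xi_{K_0} = g\xi$ then $\eta = g^{-1}\eta_{K_0}$ satisfies~\eqref{eq.step}.

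  Now let $\xi_0$ be the unit vector from the statement, so that $\rho(\xi_0) \le 1/2$. By~\eqref{eq.step} there are $\xi_1, \xi_2, \ldots$ with
  $\|\xi_k - \xi_{k+1}\| \le \rho(\xi_k)$ and $\rho(\xi_{k+1}) \le 2^{-k-3}$ for all $k \ge 0$. They converge to a vector $\eta$ with
  $\|\xi_0 - \eta\| \le 3/4$ and $\rho(\eta) = 0$. Hence $\eta \ne 0$ and the orbit of $\eta$ lies in a member of~$\calL$.
\end{proof}

\begin{THM}\label{thm.unitary}
  A topological group with a nontrivial strongly continuous unitary representation is not oscillation stable.
\end{THM}
\begin{proof}
  After passing to the orthogonal complement of the space of fixed vectors we may assume that the orbit of every nonzero vector is nontrivial.
  Choose a unit vector whose orbit $O$ has the least possible density~$\nu$. If $\nu > \aleph_0$ then, by Lemma~\ref{lem.hilbert} and
  the choice of $\nu$, the orbit $O$ cannot be covered by fewer than $\nu$ sets of diameter at most~$1/2$. So Lemma~\ref{lem.orbit} applies.
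\end{proof}

Together with Lemma~\ref{lem.basic}~$(a)$, the three theorems describe what is left of the question from~\cite{KPT}.

\begin{COR}\label{cor.final}
  Let $G$ be an oscillation stable topological group. Then:

  $(a)$ every continuous homomorphism from $G$ to a group of character less than $\aleph_\omega$ is trivial;

  $(b)$ every strongly continuous unitary representation of $G$ is trivial;

  $(c)$ in every continuous isometric action of $G$ the density of each nontrivial orbit is a singular cardinal of countable cofinality.
\end{COR}

\end{document}
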